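\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\F}{\mathcal F}
\newcommand{\Law}{\mathcal L}
\newcommand{\SN}{\mathbb S_N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}

\title{Product error bounds and unbiased antithetic multi-index sampling for delay McKean--Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study antithetic Milstein sampling for McKean--Vlasov equations with point delays. The drift and the diffusion may both depend on the delayed states and on the law, and may both grow super-linearly. We first prove that the multilevel correction with step $h$ and $N$ particles has variance $\mathcal O(h^2/N)$, a bound which earlier complexity results take as a hypothesis. For every $r\ge1$, we then construct a mixed difference in $h$ and $N$ with second moment $\mathcal O(h^2N^{-r-1})$. Both rates are sharp. For sufficiently smooth data, this gives an unbiased estimator with finite variance and finite expected cost, and hence complexity $\mathcal O(\varepsilon^{-2})$, for interactions of any polynomial cost and without L\'evy areas.
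\end{abstract}

\section{Introduction}

Given delays $0=\tau_0<\tau_1<\dots<\tau_k=\tau$, where $k=0$ is allowed, write $\Pi X_t:=(X(t-\tau_0),\dots,X(t-\tau_k))$. A point-delay McKean--Vlasov equation for an $\R^d$-valued process on $[0,T]$ has the form
\begin{equation}\label{MV}
\mathrm dX(t)=b(\Pi X_t,\Law_{\Pi X_t})\dd t+\sigma(\Pi X_t,\Law_{\Pi X_t})\dd W(t),\qquad X=\xi\ \text{ on }[-\tau,0].
\end{equation}
Here $W$ is an $m$-dimensional Brownian motion independent of $\xi$, and $\Law_{\Pi X_t}$ is the joint law of the present and delayed states. We want to compute $\Phi^*:=\Phi(\Law_{\Pi X_T})$ for a given functional $\Phi$, for instance $\Phi^*=\E[P(X(T))]$.

Simulation starts from independent copies $(\xi^i,W^i)$ of $(\xi,W)$ and the \emph{interacting particle system}
\begin{equation}\label{IPS}
\mathrm dX^{i,N}(t)=b(\Pi X^{i,N}_t,\mu^N_t)\dd t+\sigma(\Pi X^{i,N}_t,\mu^N_t)\dd W^i(t),\qquad \mu_t^N:=\frac1N\sum_{j=1}^N\delta_{\Pi X^{j,N}_t},
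\end{equation}
with initial data $\xi^i$, $i\in\SN:=\{1,\dots,N\}$. This system is then discretised with a step $h$. One step costs $\mathcal O(N^\gamma)$, where $\gamma=1$ if the law enters through finitely many expectations, $\gamma=2$ for a general pair interaction, and $\gamma=p+1$ for interactions of order $p$.

Milstein schemes for classical delay equations are analysed in \cite{HMY,KS}. For McKean--Vlasov equations with super-linear coefficients and no delay, see \cite{ZZG} and its references. Giles and Szpruch \cite{GS} showed that an antithetic coupling removes the need for L\'evy areas in multilevel Monte Carlo (MLMC, \cite{G}), and Pang and Wang \cite{PW} extended this to classical SDEs with super-linear coefficients.

The work closest to ours is that of Bao, Reisinger, Ren and Stockinger \cite{BRRS}. They prove strong order one, uniformly in $N$, for a tamed Milstein scheme for \eqref{IPS}. Their main result, \cite[Theorem 3.2]{BRRS}, is that the antithetic correction is $\mathcal O(h)$ in $L^2$. It is proved for $d=m=1$, one delay, and a Lipschitz diffusion that does not depend on the law. In both results the drift must be free of delay, since anticipating terms appear otherwise \cite[Remark 4]{BRRS}.

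Our first contribution removes these restrictions.
\begin{itemize}
\item We prove order one in every $L^p$, uniformly in $N$, for a projected Milstein scheme (Theorem \ref{T:strong}) and for its antithetic correction (Theorem \ref{T:time}(i)). The dimensions and the number of delays are arbitrary. Both coefficients may depend on the delayed states and on the law, and both may be super-linear.
\end{itemize}

The main subject of the paper is the joint dependence on $h$ and $N$. With a fixed number of particles, the cost $\mathcal O(\varepsilon^{-1-\gamma})$ for a root-mean-square error $\varepsilon$ is derived in \cite{HT} and \cite[Corollary 3.4]{BRRS} from the hypothesis
\begin{equation}\label{conj}
\V[\text{correction with step $h$ and $N$ particles}]\le Ch^2/N,
\end{equation}
whose proof is posed as an open problem in \cite{BRRS}. Haji-Ali and Tempone \cite{HT} also apply multi-index Monte Carlo \cite{HNT} in $(h,N)$. For $\gamma=2$ they obtain $\mathcal O(\varepsilon^{-2}\log^2\varepsilon)$, assuming a product bound for the mixed differences. Mixed rates are again assumed in \cite{BHST}, and the recent paper \cite{BS} describes the rates required in \cite{BRRS,HT} as unproved in general.

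Several results do not rely on such hypotheses. Szpruch and Tse \cite{ST} prove the variance bound $\mathcal O(N^{-2})$ for the difference between a system and its two halves, a coupling used earlier in \cite{BHR,HT}. With time discretisation, their cost is $\mathcal O(\varepsilon^{-1-\gamma})$. Extrapolation of order $j$ in $N$ needs $\mathcal O(\varepsilon^{-2-(\gamma-1)/j})$ interactions when time is not discretised \cite{CST}. The cost $\mathcal O(\varepsilon^{-2-\eta})$, for any $\eta>0$, is attained by multilevel Picard iteration \cite{HKN} and, when the law enters through finitely many expectations, by a single-ensemble method \cite{BS}. Mixed differences for two related problems, ensemble Kalman filtering and stochastic gradient sampling, are analysed in \cite{HST,MSS}.

We prove the following for sufficiently smooth data.
\begin{itemize}
\item The bound \eqref{conj} holds (Theorem \ref{T:time}(ii)).
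\item For each $r\ge1$, a mixed difference built from $2^r$ blocks of particles has second moment $\mathcal O(h^2N^{-r-1})$ (Theorem \ref{T:mixed}). The case $r=1$ is the product bound assumed in \cite{HT}.
\item For every $\gamma$, there is an unbiased estimator of $\Phi^*$ with finite variance and finite expected cost. The complexity is therefore $\mathcal O(\varepsilon^{-2})$ (Theorem \ref{T:cost}).
\end{itemize}
For pair interactions, this improves on both the conditional $\varepsilon^{-3}$ of \cite{BRRS} and the conditional $\varepsilon^{-2}\log^2\varepsilon$ of \cite{HT}. To our knowledge, the three statements are new even without delay and for Lipschitz coefficients. We do need more derivatives than \cite{BRRS}, and \cite{BS,HKN} need only Lipschitz continuity. We also control super-linear growth by a smooth version of the projection in \cite{BIK}, and make no claim about the particular taming used in \cite{BRRS}.

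The proofs give each particle a weight, so that all subsystems become values of one random function on a simplex. We show that the time correction is $\mathcal O(h)$ \emph{together with its derivatives in the weights}. The powers of $N$ then follow from independence and symmetry. Differentiation in sample weights is the idea of the infinitesimal jackknife \cite{E}. Our block combination is a form of the higher-order jackknife \cite{SGO}, or of Richardson--Romberg extrapolation \cite{LP,CST}; those works use it against the bias, whereas we use it against the variance. Anticipating terms are handled by the sewing argument of rough path theory \cite{Gu}, with delayed areas as in \cite{NNT}.

Section \ref{S:scheme} gives the assumptions and the schemes. Section \ref{S:anti} states the product bounds and derives the complexity, and Section \ref{S:ex} contains examples. The error bounds are proved in Sections \ref{S:p1} and \ref{S:p2}.

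\bigskip\noindent
\textbf{Preliminaries:}

\medskip\noindent
We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms and $|\cdot|_1$ for the $\ell^1$-norm. The completed $\sigma$-algebra $\F_t$ is generated by all initial data and by the Brownian motions up to time $t\vee0$. Constants $C$ may change from line to line, but do not depend on the step or the number of particles.

Let $E:=(\R^d)^{k+1}$, with points $x=(x_0,\dots,x_k)$. Fix $q\ge2$, and equip the set $\mathcal P_q(E)$ of probability measures with finite $q$-th moment with the Wasserstein distance $\mathcal W_q$. A function $f=f^{(0)}$ on $E\times\mathcal P_q(E)$ belongs to $\mathscr C^n$ if there are functions $f^{(c)}(x,\mu,y)$, $y\in E^c$, $1\le c\le n$, with two properties. First, for $c<n$,
\begin{equation}\label{flat}
f^{(c)}(x,\mu',y)-f^{(c)}(x,\mu,y)=\int_0^1\!\!\int_Ef^{(c+1)}(x,\mu+\lambda(\mu'-\mu),y,y')\,(\mu'-\mu)(\mathrm dy')\dd\lambda .
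\end{equation}
Second, for $0\le c\le n$, the partial derivatives in $(x,y)$ of order $|\alpha|\le n$ exist, are jointly continuous, and satisfy
\begin{equation}\label{growth}
|\partial^\alpha f^{(c)}(x,\mu,y)|\le C\big(1+|x|^q+|y|^q+\mu(|\cdot|^q)\big).
\end{equation}
Thus the $f^{(c)}$ are linear functional derivatives, and $\partial_yf^{(1)}$ plays the role of the $L$-derivative.

\section{Delay McKean--Vlasov SDEs and projected Milstein schemes}\label{S:scheme}

\subsection{Problem formulation}

The first assumption depends on an integer $R\ge0$, which each result specifies. The other three are in force throughout.
\begin{enumerate}
\item[(\textbf{A}$^1_R$)] $\sigma,\Phi\in\mathscr C^{R+2}$ and $b\in\mathscr C^{R+3}$. If $b$ depends only on the present state and its law, $b\in\mathscr C^{R+2}$ suffices.
\item[(\textbf{A}$^2$)] For each $\lambda>0$ there is $L_\lambda$ such that, for all $x$, $\mu$ and $z\in\R^d$,
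\[
\langle z,\partial_{x_0}b(x,\mu)z\rangle+\lambda|\partial_{x_0}\sigma(x,\mu)z|^2\le L_\lambda|z|^2 .
\]
\item[(\textbf{A}$^3$)] The functions $\partial_{y_0}b^{(1)}(x,\mu,y)$ and $\partial_{y_0}\sigma^{(1)}(x,\mu,y)$ are bounded.
\item[(\textbf{H})] $\xi$ is continuous and, for all $p\ge2$, $\xi(0)\in L^p$ and $\|\xi(t)-\xi(s)\|_{L^p}\le C_p|t-s|$.
\end{enumerate}
Condition (\textbf{A}$^2$) holds, for example, if $b$ is one-sided Lipschitz and $\sigma$ is Lipschitz in $x_0$. Derivatives in the delayed variables are restricted only by \eqref{growth}. We put $\tau_*:=\tau_1$ if $k\ge1$, and $\tau_*:=T$ otherwise.

\begin{prp}\label{P:wp}
Under {\rm(\textbf{A}$^1_0$)}, equations \eqref{MV} and \eqref{IPS} have unique strong solutions with bounded moments of all orders. The moment bounds are uniform in $N$, and the increments over $[s,t]$ are at most $C_p|t-s|^{1/2}$ in $L^p$.
\end{prp}

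\begin{proof}
We use Krylov's theorem \cite[Theorem 3.1.1]{LR} in the following form. Consider progressively measurable coefficients that are continuous in $z$ and almost surely locally bounded in $(t,z)$. The corresponding SDE has a unique strong solution if
\[
2\langle z-z',b(t,z)-b(t,z')\rangle+|\sigma(t,z)-\sigma(t,z')|^2\le C|z-z'|^2
\]
and $2\langle z,b(t,z)\rangle+|\sigma(t,z)|^2\le K_t(1+|z|^2)$, with $K$ adapted and almost surely integrable in time.

Suppose that \eqref{MV} is solved up to time $t_0$. On $[t_0,t_0+\tau_*]$ the delayed components $\eta(t)$ are known. For $f=b,\sigma$ and a process $U$ that is continuous in every $L^p$, set $f_U(t,z):=f((z,\eta(t)),\Law_{(U(t),\eta(t))})$. Integrating (\textbf{A}$^2$) and (\textbf{A}$^3$) along segments gives
\begin{equation}\label{mono}
\langle z-z',b_U(t,z)-b_{U'}(t,z')\rangle+\lambda|\sigma_U(t,z)-\sigma_{U'}(t,z')|^2\le C_\lambda\big(|z-z'|^2+\E|U(t)-U'(t)|^2\big).
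\end{equation}
The values $b_0(t,0)$ and $\sigma_0(t,0)$ have bounded moments of all orders. So the SDE with coefficients $(b_U,\sigma_U)$ has a unique solution $\Gamma U$. It\^o's formula, localisation and Gronwall's lemma give
\[
\E|\Gamma U(t)|^p\le C+C\int_{t_0}^t\E|U(s)|^p\dd s,\qquad \E|\Gamma U(t)-\Gamma U'(t)|^p\le C\int_{t_0}^t\E|U(s)-U'(s)|^p\dd s .
\]
Picard iteration yields a unique fixed point, and finitely many such intervals cover $[0,T]$.

For particle $i$ in \eqref{IPS}, inequality \eqref{mono} holds with $N^{-1}\sum_j|z^j-z'^j|^2$ in place of the expectation. Summing over $i$ shows that Krylov's theorem applies. The same It\^o estimate bounds $\max_i\E|X^{i,N}(t)|^p$ uniformly in $N$. The increment bounds follow from \eqref{growth} and the Burkholder--Davis--Gundy inequality.
\end{proof}

\subsection{Projected Milstein schemes}

A step $h\in(0,1]$ is \emph{admissible} if it divides $T$ and every $\tau_l$. We extend the data by $W^i(t)=0$ for $t\le0$ and $\xi^i(t)=\xi^i(-\tau)$ for $t<-\tau$. From now on, $W$ and $\xi$ denote the vectors $(W^i)_i$ and $(\xi^i)_i$. Put $W(s,t):=W(t)-W(s)$ and $W_l(s,t):=W(s-\tau_l,t-\tau_l)$, and define the arrays
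\begin{align*}
I_l^{ji}(s,t)&:=\int_s^tW_l^j(s,u)\otimes\mathrm dW^i(u),\\
J_l^{ji}(s,t)&:=\tfrac12\big(W_l^j(s,t)\otimes W^i(s,t)-\one_{\{l=0,\,i=j\}}(t-s)\,\mathrm{Id}\big).
\end{align*}

Let $w$ belong to the simplex $\triangle_N$ of probability vectors on $\SN$. The algorithms use only the equal weights $\bar w=(1/N,\dots,1/N)$; general weights are needed in the proofs. For $\bx,\tilde\bx\in E^N$ and $\bz\in(\R^m)^N$, set
\[
\mu_\bx:=\sum_jw_j\delta_{x^j},\qquad B(\bx)^i:=b(x^i,\mu_\bx),\qquad(\Sigma(\bx)\bz)^i:=\sigma(x^i,\mu_\bx)z^i .
\]
With $\sigma_\alpha$ denoting the columns of $\sigma$, the Milstein coefficients act on an array $\zeta$ by
\[
(H_l(\bx,\tilde\bx)\zeta)^i:=\sum_{\alpha,\beta=1}^m\Big\{\partial_{x_l}\sigma_\beta(x^i,\mu_\bx)\sigma_\alpha(\tilde x^i,\mu_{\tilde\bx})\zeta^{ii}_{\alpha\beta}+\sum_jw_j\,\partial_{y_l}\sigma^{(1)}_\beta(x^i,\mu_\bx,x^j)\sigma_\alpha(\tilde x^j,\mu_{\tilde\bx})\zeta^{ji}_{\alpha\beta}\Big\}.
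\]

Fix $\rho\ge1$ and a smooth function $\chi$ with $\chi(u)=u$ on $[0,1]$, $0\le\chi'\le1$, and $\chi'=0$ on $[2,\infty)$. Define
\[
\rho_h:=\rho\,h^{-1/(12q)},\qquad\pi_h(z):=\rho_h\,\chi(|z|/\rho_h)\,z/|z|,\quad z\in\R^d .
\]
The map $\pi_h$ is smooth and $1$-Lipschitz, is the identity for $|z|\le\rho_h$, and is bounded by $2\rho_h$. We apply it separately to every particle at every time. With $\hat Y:=\pi_h(Y)$, the scheme is $Y(t)=\xi(t)$ for $t\le0$ and
\begin{equation}\label{scheme}
Y(t+h)=\hat Y(t)+hB(\Pi\hat Y_t)+\Sigma(\Pi\hat Y_t)W(t,t+h)+\sum_{l=0}^kH_l(\Pi\hat Y_t,\Pi\hat Y_{t-\tau_l})\,\zeta_l(t,t+h)
\end{equation}
for $t=0,h,\dots,T-h$. We call it the \emph{full} scheme if $\zeta_l=I_l$, and the \emph{area-free} scheme if $\zeta_l=J_l$. The Milstein terms are those of \cite{BRRS}.

\begin{thm}\label{T:strong}
Let {\rm(\textbf{A}$^1_0$)} hold, and let $Y$ be the full scheme with $w=\bar w$. For each $p\ge2$ there is $C$ such that, for all $N$ and all admissible $h$,
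\[
\max_{i\in\SN}\E\Big[\max_{t=0,h,\dots,T}|X^{i,N}(t)-Y^i(t)|^p\Big]\le Ch^p .
\]
\end{thm}
\begin{proof}
See Section \ref{S:p1}.
\end{proof}

\begin{remark}\label{R:noproj}
The projection is needed only in Step 1 of the proof of Lemma \ref{L:lin}. Suppose that $\partial_{x_0}b$ is bounded. Suppose also that $\sigma$ is affine in $x$ and in the mean of $\mu$, or that all $\partial^\alpha\sigma^{(c)}$ with $0\le c,|\alpha|\le2$ are bounded. Then that step, and hence every result below, also holds with $\pi_h=\mathrm{id}$.
\end{remark}

\section{Antithetic multi-index approach}\label{S:anti}

\subsection{Antithetic sampling in time}

This section uses only the area-free scheme. Fix an admissible $h_0$ and let $h_\ell:=2^{-\ell}h_0$. For $\ell\ge1$, let $W^a$ be the Brownian motion obtained from $W$ by exchanging the increments on the two halves of each interval of the grid with step $h_{\ell-1}$. Following \cite{GS,BRRS}, let $Y^f$ and $Y^a$ be the schemes with step $h_\ell$ driven by $W$ and $W^a$. Let $Y^c$ be the scheme with step $h_{\ell-1}$ driven by $W$. For $\ell=0$ only $Y^f$ is defined. Put
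\begin{equation}\label{G}
G_0:=\Phi(\mu_{\Pi Y^f_T}),\qquad G_\ell:=\tfrac12\big(\Phi(\mu_{\Pi Y^f_T})+\Phi(\mu_{\Pi Y^a_T})\big)-\Phi(\mu_{\Pi Y^c_T}),\quad\ell\ge1 .
\end{equation}
For a finite set $A$ of labels, $\psi_\ell(A)$ denotes $G_\ell$ computed from the system that consists only of the particles in $A$, with equal weights.

\begin{thm}\label{T:time}
The following bounds hold for $w=\bar w$, uniformly in $\ell$ and $N$.
\begin{enumerate}
\item[\rm(i)] Under {\rm(\textbf{A}$^1_0$)}, $\|\psi_\ell(\SN)\|_{L^p}\le C_ph_\ell$ for all $p\ge2$. For $\ell\ge1$, $i\in\SN$ and $t$ on the coarse grid,
\[
\big\|\tfrac12(Y^{f,i}(t)+Y^{a,i}(t))-Y^{c,i}(t)\big\|_{L^p}\le C_ph_\ell .
\]
\item[\rm(ii)] Under {\rm(\textbf{A}$^1_1$)}, $\V[\psi_\ell(\SN)]\le Ch_\ell^2/N$.
\end{enumerate}
\end{thm}
\begin{proof}
See Section \ref{S:p2}.
\end{proof}

\subsection{Antithetic sampling of higher order in the particles}

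Fix $r\ge1$ and define numbers $a_j$ and $c_j$ by
\[
a(z)=\sum_{j=0}^{r-1}a_jz^j:=\prod_{u=1}^{r-1}\frac{2^uz-1}{2^u-1},\qquad c(z)=\sum_{j=0}^rc_jz^j:=(z-1)a(z).
\]
Then $a(1)=1$, and the zeros of $c$ are $1,2^{-1},\dots,2^{1-r}$. Divide $N=2^rn$ particles into $2^r$ blocks of size $n$. Let $\psi_{\ell,n}^{(j)}$ be the average of $\psi_\ell(A)$ over \emph{all} unions $A$ of $2^j$ blocks. The mixed difference is
\begin{equation}\label{Delta}
\Delta_{\ell,n}:=\sum_{j=0}^rc_j\,\psi^{(j)}_{\ell,n}.
\end{equation}
For $r=1$ it compares the whole system with its two halves. For $r=2$ it is $2\psi^{(2)}_{\ell,n}-3\psi^{(1)}_{\ell,n}+\psi^{(0)}_{\ell,n}$, which uses the whole system, the six pairs of blocks and the four single blocks. The following is our main estimate.

\begin{thm}\label{T:mixed}
Let $r\ge1$ and let {\rm(\textbf{A}$^1_{2r+2}$)} hold. There is $C$ such that, for all $\ell\ge0$ and $n\ge1$,
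\[
\E\big[|\Delta_{\ell,n}|^2\big]\le C\,\frac{h_\ell^2}{n^{r+1}} .
\]
\end{thm}
\begin{proof}
See Section \ref{S:p2}.
\end{proof}

\subsection{Complexity analysis}

Let $g(\ell,N):=\E[\Phi(\mu_{\Pi Y_T})]$ for the scheme with step $h_\ell$ and $N$ equally weighted particles. Since $Y^a$ and $Y^f$ have the same law, $\sum_{\ell\le L}\E[\psi_\ell(A)]=g(L,|A|)$. Lemma \ref{L:limit} below shows that
\begin{equation}\label{limit}
g(L,N)\to\Phi^*\qquad\text{as }\min(L,N)\to\infty .
\end{equation}
Define
\[
\mathcal D_{\ell,0}:=\sum_{j=0}^{r-1}a_j\psi^{(j)}_{\ell,1},\qquad\mathcal D_{\ell,\nu}:=\Delta_{\ell,2^{\nu-1}}\ \ (\nu\ge1),\qquad\upsilon_{\ell,\nu}:=2^{-\ell-\nu(r+1)/2}.
\]

\begin{thm}\label{T:cost}
Suppose that one sample of $\psi_\ell(A)$ costs at most $C|A|^\gamma/h_\ell$, where $\gamma\ge1$. Choose an integer $r>\gamma-1$, assume {\rm(\textbf{A}$^1_{2r+2}$)}, and fix $\alpha$ with $\beta:=\max\{1,2\gamma/(r+1)\}<\alpha<2$.
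\begin{enumerate}
\item[\rm(i)] Draw $(\ell,\nu)$ with probability $\mathsf p_{\ell,\nu}$ proportional to $\upsilon_{\ell,\nu}^\alpha$, independently of the particles. Then $\mathcal D_{\ell,\nu}/\mathsf p_{\ell,\nu}$ has expectation $\Phi^*$, finite variance and finite expected cost.
\item[\rm(ii)] Let $K_{\ell,\nu}:=\lfloor\varepsilon^{-2}\upsilon_{\ell,\nu}^\alpha\rfloor$. For each index with $K_{\ell,\nu}\ge1$, average $K_{\ell,\nu}$ samples of $\mathcal D_{\ell,\nu}$, all samples being independent. The sum $\mathcal A$ of these averages satisfies $\E|\mathcal A-\Phi^*|^2\le C\varepsilon^2$ and costs at most $C\varepsilon^{-2}$.
\end{enumerate}
\end{thm}

The randomisation in (i) is the single-term estimator of Rhee and Glynn \cite{RG}.

\begin{proof}
Theorems \ref{T:time}(i) and \ref{T:mixed} give $\|\mathcal D_{\ell,\nu}\|_{L^2}\le C\upsilon_{\ell,\nu}$. The number of subsystems in \eqref{Delta} depends only on $r$, so one sample costs at most $C2^{\ell+\gamma\nu}\le C\upsilon_{\ell,\nu}^{-\beta}$. Every positive power of $\upsilon_{\ell,\nu}$ is summable. From $c(z)=(z-1)a(z)$ we obtain
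\[
\sum_{\ell\le L}\sum_{\nu\le L}\E[\mathcal D_{\ell,\nu}]=\sum_{j=0}^{r-1}a_j\,g(L,2^{L+j}).
\]
By \eqref{limit} and $a(1)=1$, the absolutely convergent series $\sum\E[\mathcal D_{\ell,\nu}]$ therefore equals $\Phi^*$.

In (i), this shows that the estimator is unbiased. Its second moment is at most $C\sum\upsilon_{\ell,\nu}^{2-\alpha}$, and its expected cost is at most $C\sum\upsilon_{\ell,\nu}^{\alpha-\beta}$.

In (ii), the cost is at most $C\varepsilon^{-2}\sum\upsilon_{\ell,\nu}^{\alpha-\beta}$. Since $\lfloor u\rfloor\ge u/2$ for $u\ge1$, the variance is at most $C\varepsilon^2\sum\upsilon_{\ell,\nu}^{2-\alpha}$. An omitted index has $\upsilon_{\ell,\nu}^{\alpha/2}<\varepsilon$, so the bias is at most $C\varepsilon\sum\upsilon_{\ell,\nu}^{1-\alpha/2}$.
\end{proof}

The analysis with fixed $N$ in \cite{HT,BRRS} assumes a weak rate in addition to \eqref{conj}. This rate follows as well.

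\begin{cor}
Under {\rm(\textbf{A}$^1_4$)}, $|g(\ell,N)-\Phi^*|\le C(h_\ell+1/N)$.
\end{cor}
\begin{proof}
Theorem \ref{T:mixed} with $r=1$, summed over the time levels, gives $|g(\ell,2N)-g(\ell,N)|\le C/N$. Theorem \ref{T:time}(i) gives $|g(\ell+1,N)-g(\ell,N)|\le Ch_\ell$. Sum these bounds along $(\ell+j,2^jN)$, $j\ge0$, and use \eqref{limit}.
\end{proof}

\section{Examples}\label{S:ex}

The examples illustrate the hypotheses and show that the rates are attained. We report no numerical experiments.

\medskip\noindent\textbf{Example 1.} The two test equations of \cite[Section 4]{BRRS} have a cubic drift containing delayed states and delayed means, so they lie outside the theorems of that paper. They satisfy our assumptions for every $R$, with $\gamma=1$. So do the coefficients
\[
b(x,\mu)=-x_0^5+x_1^3+\int\sin(x_0-y_0+x_1y_1)\,\mu(\mathrm dy),\qquad\sigma(x,\mu)=x_0^2\cos x_1+\int(y_0+y_1^2)\,\mu(\mathrm dy),
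\]
for which $\gamma=2$ and $r=2$ is enough.

\medskip\noindent\textbf{Example 2.} The Kuramoto model used in \cite{HT} has drift $\vartheta+\int\sin(x-y)\,\mu(\mathrm dy)$ and constant diffusion. Treat the random frequency $\vartheta$ as a constant state component, and assume that the initial data have all moments. Remark \ref{R:noproj} applies, and \eqref{scheme} becomes the Euler--Maruyama scheme. Even with direct summation over pairs, Theorem \ref{T:cost} gives cost $\mathcal O(\varepsilon^{-2})$ for the synchronisation $\Phi(\mu)=|\int e^{\mathrm ix}\mu(\mathrm dx)|^2$.

\medskip\noindent\textbf{Example 3} (sharpness). Take $d=1$, $k=0$, $b(x)=x$, $\sigma=0$, $\pi_h=\mathrm{id}$ and $\Phi(\mu)=(\int x\,\mu(\mathrm dx))^s$ for an integer $s\ge1$. For $\ell\ge1$ and $h=h_\ell$,
\[
\psi_\ell(A)=\kappa_h\Big(\frac1{|A|}\sum_{i\in A}\xi^i\Big)^s,\qquad\kappa_h=(1+h)^{sT/h}-(1+2h)^{sT/(2h)}\asymp h .
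\]
If $s=1$ and $\xi^i\sim\mathcal N(1,1)$, the variance of $\psi_\ell(\SN)$ is $\kappa_h^2/N$. Its second moment exceeds $\kappa_h^2$, so the variance in \eqref{conj} cannot be replaced by the second moment.

If $s=r+1$ and $\xi^i\sim\mathcal N(0,1)$, then $\Delta_{\ell,n}$ is $\kappa_hn^{-(r+1)/2}$ times a fixed polynomial in $2^r$ independent standard Gaussians. The $(r+1)$-th power of each variable has coefficient $2^{-r}c(2^{-r})\ne0$. Hence Theorem \ref{T:mixed} is sharp.

\section{Proof of Theorem \ref{T:strong}}\label{S:p1}

The lemmas of this section cover both schemes and all weights, because Section \ref{S:p2} needs them in that generality. We assume (\textbf{A}$^1_R$) for some $R\ge0$.

\subsection{Estimates that are uniform in the number of particles}

We work with random arrays $L=(L^\iota_\jmath)$. Here $\iota$ and $\jmath$ are possibly empty tuples of particle labels, and the entries lie in a Euclidean space independent of $N$. States and noise terms, such as $Y^i$ and $\zeta^{ji}_l$, have only upper labels. A multilinear map has one lower label for each label on which it acts. In particular, the derivative $D$ in the state vector adds a lower label. Define
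\[
\|L\|_p:=\max_\iota\sum_\jmath\|L^\iota_\jmath\|_{L^p}.
\]
Let $LL'$ be a tensor product, possibly with lower labels of $L$ contracted against upper labels of $L'$. H\"older's inequality gives $\|LL'\|_p\le C\|L\|_{2p}\|L'\|_{2p}$.

The symbol $\partial_w^c$ stands for any derivative $\partial_{v_1}\cdots\partial_{v_c}$ in the weights, where each $v_e\in\R^N$ is deterministic, has sum zero and satisfies $|v_e|_1\le1$. Derivatives extend by continuity to the boundary of $\triangle_N$. Let $\|L\|_{p,R}$ be the supremum of $\|\partial_w^cL(w)\|_p$ over all such derivatives with $0\le c\le R$. We write
\[
L=O_R(\eta)\quad\text{if}\quad\|L\|_{p,R}\le C_p\eta\ \text{ for every }p\ge2,
\]
with $C_p$ independent of $N$, $w$, $h$, and of any time or interpolation variables. By the Leibniz rule, $O_R(\eta)O_R(\eta')=O_R(\eta\eta')$.

A family of deterministic maps $F(\bx,w)$ is \emph{regular of order $n$} if it is $C^n$ and has the following property. For each $p$ there are $C$ and $p'$, independent of $N$, $w$ and $h$, such that
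\[
\|(\partial_w^cD^aF)(\bX,w)\|_p\le C(1+\|\bX\|_{p'})^C\qquad\text{for $a+c\le n$ and all random $\bX$.}
\]
Sums, products and compositions preserve this property. We suppress the argument $w$. By the chain rule, $D^aF(\bX)=O_R(1)$ whenever $F$ is regular of order $R+a$ and $\bX=O_R(1)$. Suppose that $\bX,\bX'=O_R(1)$ and $\bX'-\bX=O_R(\eta)$. Taylor's formula with integral remainder then gives
\begin{align}
F(\bX')-F(\bX)&=O_R(\eta)&&\text{for $F$ regular of order }R+1,\label{tay1}\\
F(\bX')-F(\bX)-DF(\bX)(\bX'-\bX)&=O_R(\eta^2)&&\text{for $F$ regular of order }R+2.\label{tay2}
\end{align}

\begin{lem}\label{L:reg}
If $f\in\mathscr C^n$, then $F(\bx):=(f(x^i,\mu_\bx))_i$ is regular of order $n$. In particular, $B$, $\Sigma$ and $\bx\mapsto\Phi(\mu_\bx)$ are regular of order $R+2$, and $H_l$ is regular of order $R+1$. The maps $\pi_h$ and $h^{-2}(\pi_h-\mathrm{id})$ are regular of every order.
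\end{lem}

\begin{proof}
By \eqref{flat} and continuity,
\[
\partial_vF^i=\sum_jv_jf^{(1)}(x^i,\mu_\bx,x^j),\qquad(DF\,\bu)^i=\partial_xf(x^i,\mu_\bx)u^i+\sum_jw_j\,\partial_yf^{(1)}(x^i,\mu_\bx,x^j)u^j .
\]
Identity \eqref{flat} may be differentiated in $(x,y)$, so these formulas can be iterated. It follows that $(\partial_{v_1}\cdots\partial_{v_c}D^aF[\bu_1,\dots,\bu_a])^i$ is a sum of boundedly many terms
\begin{equation}\label{terms}
\sum_{j_1,\dots,j_e}\lambda^1_{j_1}\cdots\lambda^e_{j_e}\;\partial^af^{(e)}(x^i,\mu_\bx,x^{j_1},\dots,x^{j_e})[u_1^{i_1},\dots,u_a^{i_a}],\qquad e\le a+c .
\end{equation}
Each of $\lambda^1,\dots,\lambda^e$ is one of $w,v_1,\dots,v_c$, and each of $i_1,\dots,i_a$ is one of $i,j_1,\dots,j_e$. The vectors $\lambda^1,\dots,\lambda^e$ have $\ell^1$-norm at most one. By \eqref{growth} and Minkowski's inequality, the derivative of $f^{(e)}$ at $\bX$ has $L^p$-norm at most $C(1+\|\bX\|_{pq})^q$. This proves the first claim. The map $H_l$ is the product of a first derivative of $\Sigma(\bx)$ with $\Sigma(\tilde\bx)$.

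Finally, $\pi_h-\mathrm{id}$ and each of its derivatives are bounded at $z$ by
\[
C(1+|z|)\one_{\{|z|\ge\rho_h\}}\le Ch^2(1+|z|)|z|^{24q}.\qedhere
\]
\end{proof}

We also need a standard martingale inequality. For $p\ge2$, Taylor's formula gives $|x+y|^p\le|x|^p+p|x|^{p-2}\langle x,y\rangle+C(|x|^{p-2}|y|^2+|y|^p)$. If $U$ is $\mathcal G$-measurable and $\E[V|\mathcal G]=0$, it follows that
\begin{equation}\label{smooth}
\E[|U+V|^p|\mathcal G]^{2/p}\le|U|^2+C_p\,\E[|V|^p|\mathcal G]^{2/p}.
\end{equation}
Taking $L^{p/2}$-norms and iterating shows that
\begin{equation}\label{mart}
\text{a sum of $n$ martingale differences, each $O_R(\eta)$, is $O_R(n^{1/2}\eta)$.}
\end{equation}
Our martingale differences are always adapted coefficients times conditionally centred noise that does not depend on $w$. Their $w$-derivatives are therefore martingale differences too, as \eqref{mart} requires.

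\subsection{Stability}

Let $\Theta:=\{\tau_l+\tau_{l'}:0\le l,l'\le k\}$, and write $U_t:=(U(t-\theta))_{\theta\in\Theta}$ for a path $U$. We regard $B$, $\Sigma$ and $H_l$ as functions of this vector. The derivative in its component $\theta$ is $D_\theta$. Scheme \eqref{scheme} reads $Y(t+h)=Y(t)+\Psi^h_t(Y_t)$, where
\begin{equation}\label{Psi}
\Psi^h_t(\bx):=hB^h(\bx)+\Sigma(\pi_h\bx)W(t,t+h)+\sum_lH_l(\pi_h\bx)\zeta_l(t,t+h)
\end{equation}
and $B^h(\bx):=B(\pi_h\bx)+h^{-1}(\pi_h\bx_0-\bx_0)$. By Lemma \ref{L:reg}, $B^h$ and $\Sigma\circ\pi_h$ are regular of order $R+2$, and $H_l\circ\pi_h$ is regular of order $R+1$. The noise terms are centred given $\F_t$, with $W(t,t+h)=O_R(h^{1/2})$ and $\zeta_l(t,t+h)=O_R(h)$.

\begin{lem}\label{L:lin}
Let $\mathsf L_t:=\int_0^1D_0\Psi_t^h(\bX_t^\lambda)\dd\lambda$, where $\bX_t^\lambda$ is $\F_t$-measurable and continuous in $\lambda$. Let $T'\le T$ be a grid time, and let $Z$ be adapted with
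\[
Z(t+h)=Z(t)+\mathsf L_tZ(t)+\mathsf d_t+\mathsf m_t,\qquad\E[\mathsf m_t|\F_t]=0,\qquad 0\le t<T'.
\]
If $\|Z(0)\|_{4p}\le\eta$, $\|\mathsf d_t\|_{4p}\le h\eta$ and $\|\mathsf m_t\|_{4p}\le h^{1/2}\eta$, then $\|Z(t)\|_p\le C_p\eta$ for $0\le t\le T'$.
\end{lem}

\begin{proof}
\emph{Step 1: pathwise bounds.} In accordance with \eqref{Psi}, write
\[
(\mathsf L_t\bu)^i=h(\mathsf A\bu)^i+(\mathsf S\bu)^iW^i(t,t+h)+\sum_l\big(\mathsf H_l[\bu]\zeta_l(t,t+h)\big)^i,
\]
and put $\bar u:=\sum_jw_j|u^j|$. At projected arguments, the right side of \eqref{growth} is at most $Ch^{-1/12}$. Hence $|(\mathsf S\bu)^i|\le Ch^{-1/12}(|u^i|+\bar u)$. By \eqref{terms}, the entries of $\mathsf H_l$ are bounded by those of a deterministic array $\Lambda$ with $\max_i\sum_{j,j',j''}\Lambda^i_{jj'j''}\le Ch^{-1/6}$. We claim that, for every $\kappa>0$,
\begin{equation}\label{onestep}
|u^i+h(\mathsf A\bu)^i|^2+\kappa h|(\mathsf S\bu)^i|^2\le(1+C_\kappa h)|u^i|^2+C_\kappa h\,\bar u^2 .
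\end{equation}
The left side is convex in $(\mathsf A,\mathsf S)$, so it suffices to consider the derivative at a single point $\bx$. Let $z:=\partial\pi_h(x_0^i)u^i$, so that $|z|\le|u^i|$. By (\textbf{A}$^3$),
\[
u^i+h(\mathsf A\bu)^i=z+h\,\partial_{x_0}b\,z+he,\qquad(\mathsf S\bu)^i=\partial_{x_0}\sigma\,z+e',\qquad|e|+|e'|\le C\bar u,
\]
where both derivatives are taken at the same projected argument. The left side of \eqref{onestep} is thus at most
\[
(1+h)\big(|z+h\,\partial_{x_0}b\,z|^2+2\kappa h|\partial_{x_0}\sigma\,z|^2\big)+C_\kappa h\,\bar u^2 .
\]
Now (\textbf{A}$^2$) and $h|\partial_{x_0}b|^2\le C$ give \eqref{onestep}.

\emph{Step 2: a crude bound.} For $l\ge1$, the term $\zeta_l$ contains a past Brownian increment, which is unbounded and correlated with $Z(t)$. We need a rough estimate for the event on which it is large. Step 1 gives
\[
|Z^i(t+h)|\le\sum_jP^i_j(t)|Z^j(t)|+|\mathsf d^i_t+\mathsf m^i_t|,
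\]
where
\[
P^i_j(t):=\one_{\{i=j\}}+C\big(h^{1/2}+h^{-1/12}|W^i(t,t+h)|\big)(\one_{\{i=j\}}+w_j)+\sum_{l,j',j''}\Lambda^i_{jj'j''}|\zeta_l^{j'j''}(t,t+h)| .
\]
For every $p'$ we have $\|P(t)\|_{p'}\le1+C_{p'}h^{5/12}$.

The matrix $P(t)$ depends only on the Brownian increments within the intervals $[t-\tau_l,t-\tau_l+h]$. It shares such an interval with at most $k(k+1)$ other matrices. Greedy colouring therefore splits the grid times into $k':=k(k+1)+1$ classes, such that the matrices within each class are independent.

Expand a product of consecutive matrices as a sum over paths of labels. For each path, apply H\"older's inequality across the classes and independence within them. Summing over the paths gives
\[
\|P(t)P(t-h)\cdots P(s)\|_{4p}\le\prod_{s\le u\le t}\|P(u)\|_{4pk'}\le\exp(Ch^{-7/12}).
\]
Iterating the pathwise inequality, we obtain
\begin{equation}\label{crude}
\|Z(t)\|_{2p}\le Ch^{-1/2}\exp(Ch^{-7/12})\,\eta .
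\end{equation}

\emph{Step 3: conclusion.} Put $\Omega_0^j:=\Omega$ and, for $l\ge1$,
\[
\Omega_l^j:=\Big\{\sup_{t\le u\le t+h}|W^j_l(t,u)|\le h^{1/6}\Big\}.
\]
These events belong to $\F_t$, since $\tau_l\ge h$ for $l\ge1$. Their complements have probability at most $C\exp(-h^{-2/3}/C)$. Split $\zeta_l^{ji}$ according to $\Omega_l^j$ and its complement.

Since $2/3>7/12$, H\"older's inequality and \eqref{crude} show that the complement contributes at most $Ch\eta$ in $\|\cdot\|_p$. We add this contribution to $\mathsf d_t$. The part $\zeta_l^{ji}\one_{\Omega_l^j}$ is centred given $\F_t$, and its conditional $L^p$-norm is at most $Ch^{2/3}$. For the full scheme, this uses the Burkholder--Davis--Gundy inequality. By the bound on $\Lambda$, this part contributes a conditionally centred term of norm at most $Ch^{1/2}\|Z(t)\|_p$.

Apply \eqref{smooth} with $U=Z^i(t)+h(\mathsf AZ(t))^i$, then apply \eqref{onestep} with $\kappa$ large enough, and take $L^{p/2}$-norms. This gives
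\[
\|Z(t+h)-\mathsf d_t\|_p^2\le(1+Ch)\|Z(t)\|_p^2+Ch\eta^2 .
\]
Since $\|\mathsf d_t\|_p\le Ch\eta$ and $(x+y)^2\le(1+h)x^2+2y^2/h$, a bound of the same form holds for $\|Z(t+h)\|_p^2$. The discrete Gronwall lemma completes the proof.
\end{proof}

The next lemma controls errors by \emph{accumulated} defects, in the spirit of \cite{BK}. The defect does not have to be a martingale.

\begin{lem}\label{L:stab}
{\rm(a)} The scheme satisfies $Y(t)=O_R(1)$.

{\rm(b)} Let $U=O_R(1)$ be an adapted grid process with $U=\xi$ for $t\le0$. Define $F(t):=0$ for $t\le0$ and $F(t):=U(t)-U(0)-\sum_{0\le s<t}\Psi^h_s(U_s)$ otherwise. For each $p$ there are $p'$ and $C$ such that
\[
\max_t\|U(t)-Y(t)\|_{p,R}\le C\max_t\|F(t)\|_{p',R}.
\]
\end{lem}

\begin{proof}
Consider any derivative of $\Psi_t^h$ in $(\bx,w)$ of order between $0$ and $R+1$. Evaluate it at an $\F_t$-measurable point that is $O_0(1)$, and apply it to $\F_t$-measurable vectors $V_1,\dots,V_a$. By \eqref{Psi}, the result has the form $\mathsf d_t+\mathsf m_t$ required in Lemma \ref{L:lin}, with $\eta=C\prod_e\|V_e\|_{p'}$ for some $p'$. We call such an expression a forcing term.

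Both parts are proved by induction over consecutive intervals of length $\tau_*$ and, within each interval, over the order $c\le R$ of the $w$-derivative. Each stage is proved for all $p$. At a given stage, the values at $t-\theta$ with $\theta\ne0$ are already controlled, as are the derivatives of order less than $c$ at time $t$. The number of stages does not depend on $h$ or $N$.

(a) For $c=0$, let $Y_t^\lambda$ be $Y_t$ with its component $\theta=0$ multiplied by $\lambda$. Then
\[
\Psi_t^h(Y_t)=\Big(\int_0^1D_0\Psi^h_t(Y_t^\lambda)\dd\lambda\Big)Y(t)+\Psi_t^h(Y_t^0),
\]
and the last term is a forcing term with $\eta\le C$. For $c\ge1$, the chain rule writes $\partial_w^c[\Psi_t^h(Y_t)]$ as $D_0\Psi_t^h(Y_t)\,\partial_w^cY(t)$ plus forcing terms whose vectors are already controlled. Lemma \ref{L:lin} applies in both cases.

(b) Put $Z:=U-Y-F$, which is adapted and vanishes for $t\le0$. Then
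\[
Z(t+h)-Z(t)=\sum_{\theta\in\Theta}\mathsf L_{\theta,t}\,(Z+F)(t-\theta),\qquad\mathsf L_{\theta,t}:=\int_0^1D_\theta\Psi_t^h\big(Y_t+\lambda(U_t-Y_t)\big)\dd\lambda .
\]
After applying $\partial_w^c$, the right side is $\mathsf L_{0,t}\,\partial_w^cZ(t)$ plus averages over $\lambda$ of forcing terms. In each of these, one vector is a derivative of $F$ or an already controlled derivative of $Z$, possibly of order zero. The other vectors are $O_0(1)$. Lemma \ref{L:lin} applies with $\eta=C\max_t\|F(t)\|_{p',R}$, where $p'$ is enlarged at each stage.
\end{proof}

\subsection{Anticipating sums and the two-step expansion}

Write $B_t:=B(Y_t)$, $\Sigma_t:=\Sigma(Y_t)$ and $H_{l,t}:=H_l(Y_t)$. Lemmas \ref{L:reg} and \ref{L:stab}(a) give $\hat Y-Y=O_R(h^2)$. By \eqref{tay1}, for $t\ge0$,
\begin{equation}\label{unproj}
Y(t+h)-Y(t)=hB_t+\Sigma_tW(t,t+h)+\sum_lH_{l,t}\,\zeta_l(t,t+h)+O_R(h^2).
\end{equation}
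In the same way, the projection can be removed from $\Psi_t^h(\bX)$ for any $\bX=O_R(1)$, with error $O_R(h^2)$.

In particular, $Y(t+h)-Y(t)=\Sigma_tW(t,t+h)+O_R(h)$. By (\textbf{H}) and the convention on $W$, this holds for negative grid times too. Summing and using \eqref{mart} gives the first of the estimates
\begin{equation}\label{contr}
Y(t)-Y(s)=O_R((t-s)^{1/2}),\qquad Y(t)-Y(s)=\Sigma_sW(s,t)+O_R(t-s),
\end{equation}
for grid times $s\le t\le T$ with $t-s\le T$. The first estimate implies $\Sigma_u-\Sigma_s=O_R((u-s)^{1/2})$. The second then follows by applying \eqref{mart} to $\sum_u(\Sigma_u-\Sigma_s)W(u,u+h)$.

Assume now that $2h$ is admissible. We call the multiples of $2h$ \emph{coarse} times, and write $\sum_{[s,t)}$ for a sum over the coarse times $u$ with $s\le u<t$.

\begin{lem}\label{L:sew}
Let $K_{l,u}:=D_{\tau_l}B(Y_u)\,\Sigma_{u-\tau_l}$. For coarse times $0\le s<t\le T$,
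\[
\sum_{[s,t)}K_{l,u}W_l(u,u+h)=O_R((t-s)^{1/2}).
\]
\end{lem}

\begin{proof}
For $l=0$ this is \eqref{mart}. Let $l\ge1$, in which case $K_u:=K_{l,u}$ anticipates the increment that it multiplies. If $b$ has no delay, then $K_u=0$. Otherwise $b\in\mathscr C^{R+3}$, and $K_u=K(Y_u)$ for a map $K$ that is regular of order $R+2$. Put $K'_{\theta,s}:=D_\theta K(Y_s)\Sigma_{s-\theta}$. By \eqref{tay1}, \eqref{tay2} and \eqref{contr},
\begin{equation}\label{Kc}
\begin{split}
\mathcal R(s,t):=K_t-K_s-\sum_{\theta\in\Theta}K'_{\theta,s}W(s-\theta,t-\theta)&=O_R(t-s),\\
K'_{\theta,t}-K'_{\theta,s}&=O_R((t-s)^{1/2}).
\end{split}
\end{equation}
Define
\[
V(s,t):=\sum_{[s,t)}W_l(u,u+h),\qquad Q_\theta(s,t):=\sum_{[s,t)}W(s-\theta,u-\theta)\otimes W_l(u,u+h).
\]
These arrays do not depend on $w$, and $V(s,t)=O_R((t-s)^{1/2})$.

Let $n:=(t-s)/h$. Each scalar entry of $Q_\theta(s,t)$ has the form $\sum_{(a,a')\in\mathcal I}\mathsf g_a\mathsf g_{a'}$ with independent $\mathsf g_a\sim\mathcal N(0,h)$. The set $\mathcal I$ has at most $n^2$ elements, of which at most $n$ are diagonal. The entry thus has mean at most $nh$ and variance at most $2n^2h^2$. All $L^p$-norms are equivalent on Gaussian polynomials of degree two, so $Q_\theta(s,t)=O_R(t-s)$.

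Set $\Xi(s,t):=K_sV(s,t)+\sum_\theta K'_{\theta,s}Q_\theta(s,t)$. Then $\Xi(s,t)=O_R((t-s)^{1/2})$ and $\Xi(u,u+2h)=K_uW_l(u,u+h)$. For coarse times $s<u<t$,
\[
Q_\theta(s,t)=Q_\theta(s,u)+Q_\theta(u,t)+W(s-\theta,u-\theta)\otimes V(u,t).
\]
Together with \eqref{Kc}, this gives
\[
\Xi(s,u)+\Xi(u,t)-\Xi(s,t)=\mathcal R(s,u)V(u,t)+\sum_\theta(K'_{\theta,u}-K'_{\theta,s})Q_\theta(u,t)=O_R((t-s)^{3/2}).
\]
A partition of $[s,t]$ with $j\ge1$ interior points has an interior point whose two neighbours are at most $2(t-s)/j$ apart. Deleting it changes the sum of $\Xi$ over the partition by $O_R(j^{-3/2}(t-s)^{3/2})$. Start from the coarse grid and delete all interior points in this way. Since $\sum_jj^{-3/2}<\infty$, the sum in the lemma equals $\Xi(s,t)+O_R((t-s)^{3/2})$.
\end{proof}

For a coarse time $u$, let $u':=u+h$ and $u'':=u+2h$. The definitions of $I_l$ and $J_l$ give
\begin{equation}\label{chen}
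\zeta_l(u,u')+\zeta_l(u',u'')+W_l(u,u')\otimes W(u',u'')=\zeta_l(u,u'')+A_l(u).
\end{equation}
Here $A_l=0$ for the full scheme, while for the area-free scheme
\[
A_l(u):=\tfrac12\big(W_l(u,u')\otimes W(u',u'')-W_l(u',u'')\otimes W(u,u')\big).
\]
We have $A_l(u)=O_R(h)$. Also $\E[A_l(u)|\F_u]=0$, because $\tau_l\ge2h$ for $l\ge1$.

\begin{lem}\label{L:two}
For coarse times $0\le s<t\le T$, the scheme with step $h$ satisfies
\[
Y(t)-Y(s)=\sum_{[s,t)}\Big(\Psi^{2h}_u(Y_u)+\sum_lH_l(Y_u)A_l(u)\Big)+O_R\big(h(t-s)^{1/2}\big).
\]
\end{lem}

\begin{proof}
By \eqref{tay1}, \eqref{tay2} and \eqref{contr},
\begin{align*}
B_{u'}&=B_u+\sum_lK_{l,u}W_l(u,u')+O_R(h),\\
\Sigma_{u'}\bz&=\Sigma_u\bz+\sum_lH_{l,u}\big(W_l(u,u')\otimes\bz\big)+O_R(h)\bz,\\
H_{l,u'}&=H_{l,u}+O_R(h^{1/2}),
\end{align*}
with $\F_{u'}$-measurable remainders. Add \eqref{unproj} at times $u$ and $u'$, insert these expansions and use \eqref{chen}. The remainders in the last two lines multiply $W(u',u'')$ and $\zeta_l(u',u'')$. They therefore produce a martingale difference $\mathsf m_u=O_R(h^{3/2})$. Inserting the projection $\pi_{2h}$ costs $O_R(h^2)$, and so
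\[
Y(u'')-Y(u)=\Psi_u^{2h}(Y_u)+\sum_lH_{l,u}A_l(u)+h\sum_lK_{l,u}W_l(u,u')+\mathsf m_u+O_R(h^2).
\]
Sum over $u$ and apply Lemma \ref{L:sew} and \eqref{mart}.
\end{proof}

\subsection{Proof of Theorem \ref{T:strong}}

Here $R=0$ and $w=\bar w$. We first identify the limits of the schemes.

\begin{lem}\label{L:limit}
For either scheme, $\|X^{i,N}(t)-Y^i(t)\|_{L^p}\le Ch^{1/2}$ at all grid times. Moreover, \eqref{limit} holds.
\end{lem}

\begin{proof}
Take $U=(X^{i,N})_i$ in Lemma \ref{L:stab}(b). With $s_h:=h\lfloor s/h\rfloor$, the defect is
\[
\int_0^t\big(B(U_s)-B(U_{s_h})\big)\dd s+\int_0^t\big(\Sigma(U_s)-\Sigma(U_{s_h})\big)\dd W(s)-\sum_{0\le s<t}\sum_lH_l(U_s)\zeta_l(s,s+h)+O_0(h).
\]
It is $O_0(h^{1/2})$ by Proposition \ref{P:wp}, \eqref{tay1}, the Burkholder--Davis--Gundy inequality and \eqref{mart}. This proves the first claim.

Next, let $U^i$ solve \eqref{MV} with data $(\xi^i,W^i)$. The defect now contains, in addition, the time integral of $e_b^i$ and the It\^o integral of $e_\sigma^i$, where
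\[
e_f^i(s):=f(\Pi U^i_s,\Law_{\Pi X_s})-f(\Pi U_s^i,\mu_{\Pi U_s}).
\]
The law of $e_f^i(s)$ does not depend on $i$ or $h$, and its moments are bounded uniformly in $s$ and $N$. For fixed $s$, the law of large numbers gives $\mathcal W_q(\mu_{\Pi U_s},\Law_{\Pi X_s})\to0$ almost surely. By continuity and uniform integrability, $\int_0^T\|e_f^1(s)\|_{L^p}^2\dd s\to0$ for every $p$. For the same reasons, $\Phi(\mu_{\Pi U_T})\to\Phi^*$ in $L^1$. Lemma \ref{L:stab}(b) shows that $\max_t\|U(t)-Y(t)\|_p\to0$ as $h\to0$ and $N\to\infty$. The regularity of $\bx\mapsto\Phi(\mu_\bx)$ now gives \eqref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:strong}]
Let $Y^h$ be the full scheme with step $h$, and put $Z:=Y^h-Y^{2h}$ when $2h$ is admissible. Since $A_l=0$, Lemma \ref{L:two} shows that $Y^h$ has defect $O_0(h)$ for the scheme with step $2h$. Lemma \ref{L:stab}(b) gives $Z=O_0(h)$. Using Lemma \ref{L:two} again, together with \eqref{tay1} and \eqref{mart}, we find for coarse $s<t$ that
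\[
Z(t)-Z(s)=\sum_{[s,t)}\big(\Psi_u^{2h}(Y^h_u)-\Psi_u^{2h}(Y_u^{2h})\big)+O_0\big(h(t-s)^{1/2}\big)=O_0\big(h(t-s)^{1/2}\big).
\]
Kolmogorov's continuity criterion, applied to the linear interpolation of $Z^i/h$, gives $\|\max_t|Z^i(t)|\|_{L^p}\le Ch$.

Now fix an admissible $h$ and sum this estimate over the steps $h/2,h/4,\dots$. At each of the finitely many times $0,h,\dots,T$, the schemes converge in $L^p$ to $X^{i,N}$, by Lemma \ref{L:limit}. The theorem follows.
\end{proof}

\section{Proofs of Theorems \ref{T:time} and \ref{T:mixed}}\label{S:p2}

\subsection{Some auxiliary results}

We regard \eqref{G} as a function $G_\ell(w)$ of the weights and of the independent inputs $\omega_i:=(\xi^i,W^i)$. It is invariant under a simultaneous permutation of the weights and the inputs. A particle of weight zero affects neither the other particles nor $\mu_\bx$. Hence, if $w^A$ is the uniform probability vector on $A\subset\SN$,
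\begin{equation}\label{sub}
G_\ell(w^A)=\psi_\ell(A).
\end{equation}

\begin{prp}\label{P:key}
Under {\rm(\textbf{A}$^1_R$)}, $G_\ell=O_R(h_\ell)$. For $\ell\ge1$ we also have $\frac12(Y^f+Y^a)-Y^c=O_R(h_\ell)$ at coarse times.
\end{prp}

\begin{proof}
For $\ell=0$, use Lemmas \ref{L:reg} and \ref{L:stab}(a) and the fact that $h_0$ is fixed. Let $\ell\ge1$ and $h:=h_\ell$.

The pair $(\xi,W^a)$ has the law of $(\xi,W)$. So Lemmas \ref{L:stab}(a) and \ref{L:two} hold for $Y^a$, with $W^a$ in place of $W$. All delays are multiples of $2h$, and therefore this replacement leaves $\Psi_u^{2h}$ unchanged and reverses the sign of each $A_l(u)$. At coarse times, $Y^a$ is adapted to $(\F_u)$.

By \eqref{mart}, the sums containing $A_l$ in Lemma \ref{L:two} are $O_R(h^{1/2})$. Lemma \ref{L:stab}(b), with step $2h$, shows that $Y^f-Y^c$ and $Y^a-Y^c$ are $O_R(h^{1/2})$. With $\bar Y:=\frac12(Y^f+Y^a)$, we conclude that
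\begin{equation}\label{half}
Y^f-\bar Y=\bar Y-Y^a=O_R(h^{1/2}).
\end{equation}
Averaging the two instances of Lemma \ref{L:two} shows that the defect of $\bar Y$ is
\[
\sum_{[0,t)}\Big\{\tfrac12\Psi_u^{2h}(Y^f_u)+\tfrac12\Psi_u^{2h}(Y^a_u)-\Psi_u^{2h}(\bar Y_u)+\tfrac12\sum_l\big(H_l(Y_u^f)-H_l(Y_u^a)\big)A_l(u)\Big\}+O_R(h).
\]
Expand $B^{2h}$ and $\Sigma\circ\pi_{2h}$ about $\bar Y_u$ by \eqref{tay2}. The linear terms cancel by \eqref{half}. Apply \eqref{tay1} to the Milstein coefficients. The expression in braces becomes
\[
O_R(h^2)+O_R(h)\,W(u,u+2h)+\sum_l\big(O_R(h^{1/2})J_l(u,u+2h)+O_R(h^{1/2})A_l(u)\big),
\]
with $\F_u$-measurable coefficients. By \eqref{mart}, the defect is $O_R(h)$. Lemma \ref{L:stab}(b) gives $\bar Y-Y^c=O_R(h)$.

Finally, let $\phi(\bx):=\Phi(\mu_\bx)$. By \eqref{tay2} and \eqref{half},
\[
\tfrac12\phi(\Pi Y^f_T)+\tfrac12\phi(\Pi Y^a_T)-\phi(\Pi\bar Y_T)=O_R(h),
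\]
and \eqref{tay1} gives $\phi(\Pi\bar Y_T)-\phi(\Pi Y_T^c)=O_R(h)$.
\end{proof}

The next lemma does not involve the equation. It says that each derivative which moves mass between whole blocks gains a factor $n^{-1/2}$.

\begin{lem}\label{L:block}
Let $s\ge1$, and divide $N=Sn$ labels into $S$ blocks of size $n$. Let $G(w)$ be a function of $w\in\triangle_N$ and of i.i.d.\ inputs $\omega_1,\dots,\omega_N$, invariant under simultaneous permutations. Suppose that $G$ is $C^{2s}$ in $w$, with $\|G(w)\|_{2,2s}\le\eta$ for all $w$. Let $w\in\triangle_N$ and $v\in\R^N$ be constant on each block, with $\sum_jv_j=0$ and $|v|_1\le2$. Then
\[
\|\partial_v^sG(w)\|_{L^2}\le C_s\,\eta\,n^{-s/2}.
\]
\end{lem}

\begin{proof}
Write the labels as $(i,a)$, where $i\in\{1,\dots,n\}$ is the row and $a\in\mathbb Z/S\mathbb Z$ is the block. Then $w_{(i,a)}=\lambda_a/n$ and $v_{(i,a)}=\kappa_a/n$, where $\lambda\in\triangle_S$, $\sum_a\kappa_a=0$ and $|\kappa|_1\le2$.

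Let $\epsilon_1,\dots,\epsilon_n$ be independent and uniform on $\mathbb Z/S\mathbb Z$, and independent of the inputs. Let $x_i$ and $y_i$ be the vectors supported on row $i$ whose entries at $(i,a)$ are
\[
(\lambda_{a+\epsilon_i}-1/S)/n\qquad\text{and}\qquad\kappa_{a+\epsilon_i}/n,
\]
respectively. Both have sum zero and $\ell^1$-norm at most $2/n$, and $\E[y_i]=0$. For $\theta\in[0,1]^n$, the point $w(\theta):=\bar w+\sum_i\theta_ix_i$ lies in $\triangle_N$.

The pair $(w(\one),\sum_iy_i)$ is obtained from $(w,v)$ by a permutation of the labels that is independent of the inputs. Invariance and multilinearity give
\begin{equation}\label{expand}
\E|\partial_v^sG(w)|^2=\sum_{\mathbf i\in\{1,\dots,n\}^{2s}}\E[\Gamma_{\mathbf i}(\one)],
\end{equation}
where
\[
\Gamma_{\mathbf i}(\theta):=(\partial_{y_{i_1}}\cdots\partial_{y_{i_s}}G)(w(\theta))\cdot(\partial_{y_{i_{s+1}}}\cdots\partial_{y_{i_{2s}}}G)(w(\theta)).
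\]
Condition on $\epsilon$ and use the Leibniz rule and the Cauchy--Schwarz inequality. For $0\le e\le s$, this yields
\begin{equation}\label{Gam}
\E|\partial_{\theta_{j_1}}\cdots\partial_{\theta_{j_e}}\Gamma_{\mathbf i}(\theta)|\le2^e\eta^2(2/n)^{2s+e}.
\end{equation}

At most $C_sn^s$ tuples have $s$ or fewer distinct entries. By \eqref{Gam} with $e=0$, they contribute at most $C_s\eta^2n^{-s}$ to \eqref{expand}.

Suppose that $\mathbf i$ has $s+e$ distinct entries, where $1\le e\le s$. At least $2e$ of them occur exactly once. Choose $e$ such entries $j_1,\dots,j_e$. If $\theta_j=0$ for one of the chosen $j$, then $\Gamma_{\mathbf i}(\theta)$ depends on $\epsilon_j$ only through $y_j$, and does so linearly. Its expectation is then zero.

Set the other coordinates of $\theta$ equal to one, and apply the fundamental theorem of calculus in the chosen coordinates. Every corner other than $\one$ has expectation zero, so
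\[
\E[\Gamma_{\mathbf i}(\one)]=\int_{[0,1]^e}\E\big[\partial_{\theta_{j_1}}\cdots\partial_{\theta_{j_e}}\Gamma_{\mathbf i}(\theta)\big]\dd\theta_{j_1}\cdots\mathrm d\theta_{j_e}.
\]
By \eqref{Gam}, this is at most $C_s\eta^2n^{-2s-e}$ in absolute value. There are at most $C_sn^{s+e}$ such tuples, so they too contribute at most $C_s\eta^2n^{-s}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:time}}

\begin{proof}
Part (i) is Proposition \ref{P:key} with $R=0$. It also gives (ii) for $N=1$, so let $N\ge2$.

We use the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. It states that a square-integrable function $G$ of independent variables $\omega_1,\dots,\omega_N$ satisfies $\V[G]\le\sum_j\E|G-G^{(j)}|^2$, for any square-integrable functions $G^{(j)}$ of $(\omega_i)_{i\ne j}$.

Let $w^{(j)}$ be uniform on $\SN\setminus\{j\}$. By \eqref{sub}, $G_\ell(w^{(j)})$ does not depend on $\omega_j$. Moreover, $|\bar w-w^{(j)}|_1=2/N$. Integrating along the segment between the two weights, and using Proposition \ref{P:key} with $R=1$, we get
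\[
\|G_\ell(\bar w)-G_\ell(w^{(j)})\|_{L^2}\le Ch_\ell/N .
\]
Hence $\V[\psi_\ell(\SN)]\le N\cdot Ch_\ell^2/N^2$.
\end{proof}

\subsection{Proof of Theorem \ref{T:mixed}}

\begin{proof}
Let $S:=2^r$, and let $\mathcal T$ be the Taylor polynomial of $G_\ell$ of degree $r$ at $\bar w$. For a union $A$ of blocks, put $v:=w^A-\bar w$. By \eqref{sub},
\[
\psi_\ell(A)=\mathcal T(w^A)+\frac1{r!}\int_0^1(1-\lambda)^r\,\partial_v^{r+1}G_\ell(\bar w+\lambda v)\dd\lambda .
\]
Both $v$ and $\bar w+\lambda v$ are constant on blocks. By Proposition \ref{P:key} with $R=2r+2$, Lemma \ref{L:block} applies with $s=r+1$ and $\eta=Ch_\ell$. The integral therefore has $L^2$-norm at most $Ch_\ell\,n^{-(r+1)/2}$. It remains to show that $\mathcal T$ contributes nothing to \eqref{Delta}.

Suppose that $A$ consists of $M$ blocks, and let $\chi_a\in\{0,1\}$ indicate whether block $a$ is one of them. Then $\mathcal T(w^A)$ is a polynomial of degree at most $r$ in the variables $\chi_a/M$, and its coefficients do not depend on $A$. Take a monomial of degree $s\ge1$ that involves $e$ distinct blocks, so that $1\le e\le s\le r$. Its average over all unions of $M$ blocks is
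\[
M^{-s}\,\frac{M(M-1)\cdots(M-e+1)}{S(S-1)\cdots(S-e+1)},\qquad1\le M\le S .
\]
This is a linear combination of $1,M^{-1},\dots,M^{1-r}$ with coefficients independent of $M$. The same is true of the constant monomial. In \eqref{Delta} we have $M=2^j$, and
\[
\sum_{j=0}^rc_j\,2^{-ju}=c(2^{-u})=0\qquad\text{for }u=0,\dots,r-1 .
\]
So the contribution of $\mathcal T$ vanishes for every realisation of the inputs, and $\|\Delta_{\ell,n}\|_{L^2}\le Ch_\ell\,n^{-(r+1)/2}$.
\end{proof}

\end{document}
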